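\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\numberwithin{equation}{section}
\def\Rnum{{\mathbb R}}
\def\sgn{{\rm sgn}}
\def\TV{{\rm TV}}
\def\K{{\mathcal K}}
\def\eps{\varepsilon}

\begin{document}

\title{Completeness of multi-peakon solutions\\ for a general family of peakon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every equation $m_t+f(u,u_x)m+(g(u,u_x)m)_x=0$, $m=u-u_{xx}$, is known to have $N$-peakon weak solutions for all $N$. The main result here is that these solutions are complete. For arbitrary smooth $f$ and $g$, every weak solution whose momentum $m$ is a signed measure of bounded total variation is, locally in time, a strong limit of exact multi-peakon solutions with finitely many interactions. No sign condition, entropy condition, or uniqueness property is assumed. The approximation is shown to hold on time intervals of any length for a large subfamily containing the Camassa-Holm, Degasperis-Procesi, Novikov, and FORQ/modified Camassa-Holm equations. As further results, the Cauchy problem is solved for every finite measure, and weak solutions are shown to be unique precisely when $g$ does not depend on $u_x$. Finally, the family is shown to contain every equation that has a weak formulation in terms of $u$ and $u_x$ and admits $2$-peakon solutions with arbitrary initial data.
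\end{abstract}

\maketitle

\section{Introduction}

A number of nonlinear dispersive equations that model breaking waves have weak solutions
\begin{equation}\label{multi}
u(t,x)=\sum_{i=1}^N\alpha_i(t)e^{-|x-\beta_i(t)|},
\end{equation}
called multi-peakons. They were found first for the Camassa-Holm (CH) equation \cite{CH}
\begin{equation}
m_t+u_xm+(um)_x=0,\quad m=u-u_{xx},
\end{equation}
and later for the Degasperis-Procesi (DP) equation \cite{DHH}, the Novikov equation \cite{HW}, and the FORQ/modified Camassa-Holm (mCH) equation \cite{GLOQ}
\begin{equation}
m_t+((u^2-u_x^2)m)_x=0 .
\end{equation}

Anco and Recio \cite{AR} placed these examples in the \emph{$fg$-family}
\begin{equation}\label{fg}
m_t+f(u,u_x)m+(g(u,u_x)m)_x=0 .
\end{equation}
Their main theorem \cite[Theorem 2.2]{AR} states that, for every $f$, $g$ and $N$, expression \eqref{multi} is a weak solution when the amplitudes and positions obey an explicit system of ODEs. They also gave a heuristic argument that no larger family has this property.

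The momentum $m$ of a multi-peakon is a finite sum of Dirac masses. The natural class surrounding these solutions therefore consists of the weak solutions whose momentum is a finite signed measure, and one would like to know how much of this class the peakon ODEs describe.

For the CH equation, existence and uniqueness with measure-valued momentum are due to Constantin and Molinet \cite{CM} and Danchin \cite{Dan}. Convergence of multi-peakons with positive momentum was proved in Ref.~\cite{HR}, and for a wider family of equations in Ref.~\cite{CLP}. Bressan and Fonte \cite{BF} constructed the conservative CH flow in $H^1$ as a limit of multi-peakons.

The mCH equation behaves differently. Gao and Liu \cite{GL} constructed a weak solution for any finite measure as a limit of sticky peakons, and they showed that weak solutions are not unique. Another construction, and the question of a selection principle, appear in Ref.~\cite{GLL}. Zhang \cite{Zha} proved existence and uniqueness of entropy solutions by a dissipative approximation. Each of these methods produces particular weak solutions and says nothing about the others.

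Most recently, Chen, Qiao and Zhu \cite{CQZ} gave sufficient conditions for multi-peakons in a six-parameter class of quadratic equations and studied its Cauchy problem in Besov spaces.

In the present paper, we show that the peakon ODEs generate \emph{all} weak solutions with measure-valued momentum, throughout the $fg$-family. To our knowledge this is new already for the mCH equation.

In section~\ref{sec:peakons}, equation \eqref{fg} is written as a nonlocal balance law for $u-u_x$, and multi-peakons are continued through interactions in which peakons merge, split, or are created with zero total amplitude. Section~\ref{sec:control} gives two ways to steer such solutions, together with a comparison estimate.

In section~\ref{sec:complete}, the main result is proved. Every weak solution is a limit in $W^{1,1}$, uniformly in time, of exact multi-peakon solutions with bounded slopes. This holds for all smooth $f$ and $g$ on time intervals whose length depends only on a bound for $u$ and $u_x$. It holds on intervals of any length under either of two conditions, (a) and (b), which are illustrated in Table~\ref{table}.

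\begin{table}[htb]
\centering
\caption{Examples ($p\geq2$ is an integer)}
\label{table}
\begin{tabular}{cc|c|c|c}
\hline
$f$ & $g$ & Name & Time interval & Uniqueness\\
\hline\hline
$(b-1)u_x$ & $u$ & CH, DP, $b$-family & any, by (a) & yes\\
$uu_x$ & $u^2$ & Novikov & any, by (a) & yes\\
$0$ & $u^2-u_x^2$ & mCH & any, by (b) & no\\
$u_x$ & $u+u^2-u_x^2$ & mixed CH-mCH & any, by (b) & no\\
$0$ & $(u^2-u_x^2)^p$ & generalized mCH & any, by (b) & no\\
$u_x(u^2-u_x^2)^{p-1}$ & $u(u^2-u_x^2)^{p-1}$ & generalized CH & short & no\\
\hline
\end{tabular}
\end{table}

In section~\ref{sec:cauchy}, every finite measure is shown to generate a unique entropy solution, and the equations whose weak solutions are unique without an entropy condition are determined. In section~\ref{sec:converse}, the maximality of the $fg$-family is given a precise statement and a proof. Section~\ref{sec:remarks} lists what remains open.

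Several ingredients are borrowed. The merging of peakons follows Ref.~\cite{GL}, and entropy methods were applied to the mCH equation in Ref.~\cite{Zha}. From conservation laws we use front tracking \cite{Daf}, an interaction functional in the spirit of Glimm \cite{Gli}, and the $L^1$ theory of Oleinik, Vol'pert and Kruzhkov \cite{Ole,Vol,Kru}. These tools by themselves reach only entropy solutions. The step that reaches the others is Lemma~\ref{lem:remove}, which uses fine laminates, as in convex integration, to remove from a multi-peakon the slopes at which the given solution violates the entropy condition.

\section{Peakon solutions}\label{sec:peakons}

Throughout, $f$ and $g$ are smooth functions of $(u,v)\in\Rnum^2$. Such functions are evaluated at $(u,u_x)$ unless other arguments are shown. We write $\|\cdot\|_p$ for $L^p$ norms in $x$, and $\|m\|$ for the total variation of a measure.

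\subsection{Weak formulation}

Let $X=v\partial_u+u\partial_v$. If $H_v=h$, then every smooth $u$ satisfies
\begin{equation}\label{product}
hm=XH-\partial_xH .
\end{equation}
For Lipschitz $u$ we take \eqref{product} as the definition of $hm$; it does not depend on the choice of $H$. With $F=\int_0^vf\,dv$ and $G=\int_0^vg\,dv$, equation \eqref{fg} becomes
\begin{equation}\label{weak}
m_t+XF+\partial_x(XG-F)-\partial_x^2G=0,
\end{equation}
which is the weak formulation of Ref.~\cite{AR}.

By a \emph{weak solution} on $[0,T]$ we will always mean a function
\begin{equation}\label{class}
u\in C([0,T];W^{1,1}(\Rnum)),\quad \sup_t\|m(t)\|<\infty,
\end{equation}
that satisfies \eqref{weak} as a distribution on $\Omega=(0,T)\times\Rnum$.

It will be convenient to use the variable $w=u-u_x$. Then
\begin{equation}\label{w}
w=Jm,\quad u(x)=\int_x^\infty e^{x-y}w(y)\,dy,
\quad\text{where}\quad J\phi(x)=\int_{-\infty}^xe^{y-x}\phi(y)\,dy .
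\end{equation}
Hence $\|u\|_p\le\|w\|_p$ and $\|u\|_\infty\le\|w\|_1$, and $\|w\|_p$ is equivalent to $\|u\|_{W^{1,p}}$. Also, $\|w\|_1,\|w\|_\infty\le\|m\|$ and $\TV(w)\le2\|m\|$. Applying $J=(1+\partial_x)^{-1}$ to \eqref{weak}, we get the equivalent balance law
\begin{equation}\label{balance}
w_t+\Phi(u,w)_x=S[w],
\end{equation}
where
\begin{equation}
\Phi(u,w)=-G(u,u-w),\quad S[w]=F-G-XG+JB,\quad B=(1+X)(G-F).
\end{equation}
Note that $\Phi_w(u,w)=g(u,u-w)$ and $S[0]=0$.

We will work under a bound $|w|\le L$, which implies $|u|\le L$ and $|u_x|\le 2L$. The maximum of $|g|$ on this range is denoted by $\Lambda$, and $C$ denotes constants depending only on $f,g,L$. From \eqref{w} and \eqref{balance},
\begin{equation}\label{bounds}
|S[w]|+|u_t|+|u_x|\le C,\quad \|S[w]-S[\tilde w]\|_1\le C\|w-\tilde w\|_1 .
\end{equation}
In particular, $w\in BV(\Omega)$ for every weak solution.

At a given point $(t,x)$ we abbreviate $\Phi(u(t,x),k)$ by $\Phi(k)$, and we put
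\begin{equation}
s(p,q)=\frac{\Phi(q)-\Phi(p)}{q-p}=\int_0^1\Phi_w\big(u,p+\theta(q-p)\big)\,d\theta .
\end{equation}
The integral defines a smooth function of $(u,p,q)$, including at $p=q$.

\subsection{Multi-peakon solutions}

Consider expression \eqref{multi} with $\beta_1<\dots<\beta_N$. Zero amplitudes are allowed. At the $i$th peak, the value of $u$ and the left and right values of $w$ are
\begin{equation}\label{Upq}
U_i=\sum_{j\le i}\alpha_je^{\beta_j-\beta_i}+\sum_{j>i}\alpha_je^{\beta_i-\beta_j},
\quad p_i=2\sum_{j<i}\alpha_je^{\beta_j-\beta_i},\quad q_i=p_i+2\alpha_i .
\end{equation}
Definition \eqref{product} gives
\begin{equation}\label{atoms}
hm=2\sum_i\alpha_i\bar h_i\,\delta_{\beta_i},\quad
\bar h_i=\int_0^1h(U_i,U_i-p_i-2\theta\alpha_i)\,d\theta .
\end{equation}
Comparing the coefficients of $\delta_{\beta_i}$ and $\delta'_{\beta_i}$, we see that \eqref{weak} holds if
\begin{equation}\label{ode}
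\dot\alpha_i=-\alpha_i\bar f_i,\quad \dot\beta_i=\bar g_i=s(p_i,q_i).
\end{equation}
This is the system of Anco and Recio. Through formulas \eqref{Upq}, it is a smooth system on all of $\Rnum^{2N}$.

A \emph{multi-peakon solution} on $[0,T]$ is a function in $C([0,T];W^{1,1})$ for which $[0,T]$ is a finite union of closed intervals, on each of which $u$ is given by \eqref{multi} and \eqref{ode}, with $\beta_1<\dots<\beta_N$ at interior times. The number $N$ may depend on the interval. By continuity in $t$, a multi-peakon solution is an exact weak solution.

The peaks divide the line into open intervals, which we call \emph{cells}. Since $m=0$ in a cell, there we have
\begin{equation}\label{cell}
w_x=-w,\quad w_t=F-G+JB .
\end{equation}
The edges of a cell move with speed at most $\Lambda$. Thus $u$ and $w$ change at a rate at most $C$ along an edge, and the speed of a peak changes at a rate at most $C$ as long as its two cells persist. These bounds do not depend on $N$ or on $\|m\|$.

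Every finite measure $m_0$ has multi-peakon approximations with
\begin{equation}\label{data}
\|m_{0,n}\|\le\|m_0\|,\quad \|w_{0,n}-w_0\|_1+\|w_{0,n}-w_0\|_\infty\to0 .
\end{equation}
To obtain them, choose finitely many points such that each complementary open interval has $|m_0|$-mass at most $1/n$, and each bounded one has length at most $1/n$. Keep the atoms at these points, move the mass of each bounded interval to an endpoint, and discard the two tails. By \eqref{w}, both errors are $O(1/n)$.

\subsection{Merging and splitting}

Two operations change $N$ without changing the profile $u(t,\cdot)$.

When peakons collide, we \emph{merge} them into one peakon by adding their amplitudes. This is done at every collision. A merger lowers $N$, so only finitely many can occur in succession.

Conversely, suppose $w$ has left and right values $k_0$ and $k_n$, possibly equal, at a point $x_0$. A \emph{fan} $k_0|k_1|\cdots|k_n$ is a sequence of values with
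\begin{equation}\label{fan}
s(k_0,k_1)<s(k_1,k_2)<\dots<s(k_{n-1},k_n).
\end{equation}
To insert it, we replace the peakon at $x_0$, if there is one, by $n$ peakons at $x_0$ with amplitudes $\frac12(k_j-k_{j-1})$, and we restart \eqref{ode}. By \eqref{fan}, they separate in the correct order, and new cells are born with the values $k_1,\dots,k_{n-1}$. A fan $p|k|q$ with $k$ strictly between $p$ and $q$ is a \emph{splitting}. Mergers and splittings do not increase $\|w\|_\infty$ or $\|m\|$.

All constructions will start with $\|w\|_\infty<L$ and will insert only values in $(-L,L)$. A construction is \emph{halted} when $|w|$ first reaches $L$ at an edge of a cell. Until then $|w|<L$ everywhere, by \eqref{cell} and because $w=0$ in the leftmost cell. So the amplitudes and speeds are bounded, and \eqref{ode} can be continued.

\section{Control of peakon interactions}\label{sec:control}

\subsection{Entropy production}

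For a jump from $p$ to $q$ and a value $k$, define
\begin{equation}\label{D}
D(p,q;k)=|q-k|\big(s(k,q)-s(p,q)\big)+|k-p|\big(s(p,q)-s(p,k)\big).
\end{equation}
This function is locally Lipschitz in $(u,p,q,k)$. Since
\[
(q-k)\big(s(k,q)-s(p,q)\big)=(k-p)\big(s(p,q)-s(p,k)\big),
\]
we have $D=0$ unless $k$ lies strictly between $p$ and $q$. In that case the two terms in \eqref{D} are equal, and so
\begin{gather}
|q-p|\,D=2|k-p||q-k|\big(s(k,q)-s(p,k)\big),\label{D1}\\
D>0\iff s(p,k)<s(p,q)<s(k,q),\label{D2}\\
|D|+|\partial_uD|\le C|k-p||q-k| .\label{D3}
\end{gather}
For a multi-peakon solution and a constant $k$, computing in each cell and across each peak gives
\begin{equation}\label{entropy}
|w-k|_t+\big(|w-k|\,s(k,w)\big)_x
=\sgn(w-k)\big(S[w]-\Phi_u(u,k)u_x\big)+\sum_iD(p_i,q_i;k)\,\delta_{\beta_i}.
\end{equation}

Suppose a set $\K(t,x)$ of allowed values is given at each point. It will be either $\Rnum$ or the complement of an open interval, depending in a Borel way on $(t,x)$. The \emph{cost} of a multi-peakon solution is
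\begin{equation}
\int\sum_i\ \sup_{k\in\K(t,\beta_i)}D(p_i,q_i;k)_+\,dt,
\end{equation}
where the subscript $+$ denotes the positive part.

\subsection{Solutions of small cost}

\begin{lem}\label{lem:split}
Let a multi-peakon profile with $\|w\|_\infty<L$ be given at time $t_0$, and let $t_1>t_0$ and $\eps>0$. The profile can be continued until $t_1$, or until it is halted, with cost at most $\eps$, using only mergers and splittings at allowed values. If $c\geq0$ and $f\ge-c$ for $|u|\le L$, $|v|\le2L$, then
\begin{equation}\label{mass}
\|m(t)\|\le e^{c(t-t_0)}\|m(t_0)\| .
\end{equation}
\end{lem}

\begin{proof}
We have $\|m\|=\sum_i|q_i-p_i|$, so \eqref{ode} gives \eqref{mass} for any sequence of mergers and splittings. Let $M$ be the resulting bound on $[t_0,t_1]$. Put
\[
\mathcal A(p,q)=\tfrac12(q-p)\big(\Phi(p)+\Phi(q)\big)-\int_p^q\Phi(k)\,dk,
\quad
\Theta=\sum_i\mathcal A(p_i,q_i)+\Lambda M\|m\| .
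\]
The function $\mathcal A$ is $q-p$ times a smooth function of $(u,p,q)$. Hence $|\Theta|$, and $|\dot\Theta|$ between interactions, are at most $C(M+M^2)$.

For values $k_0,\dots,k_n$ at one point, write $d_j=k_j-k_{j-1}$ and $s_j=s(k_{j-1},k_j)$. A direct calculation for $n=2$, followed by induction, yields
\begin{equation}\label{area}
\mathcal A(k_0,k_n)-\sum_j\mathcal A(k_{j-1},k_j)=\tfrac12\sum_{i<j}d_id_j(s_j-s_i).
\end{equation}
At a collision, $s_1\ge\dots\ge s_n$, so pairs with $d_id_j\geq0$ contribute nothing positive. Let $d^+$ and $d^-$ be the total sizes of the positive and negative jumps. The other pairs contribute at most $\Lambda d^+d^-\le\Lambda M\min(d^+,d^-)$, while $\|m\|$ drops by $2\min(d^+,d^-)$. Therefore mergers do not increase $\Theta$.

Fix $\delta>0$. Call a time \emph{critical} if some peak has $D(p,q;k)>\delta|q-p|$ for an allowed $k$. By \eqref{D2}, this peak can be split at $k$. By \eqref{D1} and \eqref{area}, the splitting lowers $\Theta$ by $\frac14|q-p|D$. This is at least $\delta^3/C$, since \eqref{D3} forces $|q-p|\ge\delta/C$. Consequently, the number of such splittings is bounded by a number $n_\delta$, regardless of when they are made.

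Now fix $\theta>0$. Starting from $t'=t_0$, or from the time $t'$ of the latest splitting, continue by mergers only. If this continuation has no critical time after $t'+\theta$, we are finished. Otherwise, make one splitting at a critical time within $\theta$ of the infimum of those times, and repeat. The critical times of the resulting solution have measure at most $2\theta(n_\delta+1)$. Its cost is thus at most $\delta M(t_1-t_0)+CM\theta(n_\delta+1)$. Choose first $\delta$ and then $\theta$ small.
\end{proof}

\subsection{Removal of a cell}

If $D(a,b;k)>0$, then $k|a|b|k$ is a fan by \eqref{D2}, so three peakons can be created inside a cell. The next result uses many such fans to replace part of a cell completely by a laminate with values $a$ and $b$.

\begin{lem}\label{lem:remove}
Let a multi-peakon profile with $\|w\|_\infty<L$ be given at time $t_0$. Let $I=[x_1,x_2]$, $x_1<x_2$, lie in the closure of a cell on which $w=k(x)$. Suppose $a,b\in(-L,L)$ satisfy $D(a,b;k(x))>0$ on $I$, and suppose no value strictly between $a$ and $b$ is allowed near $\{t_0\}\times I$ for $t>t_0$. Then, for every $\eps>0$, finitely many fans can be inserted in $I$ at time $t_0$, with all new values equal to $a$ or $b$, such that every piece of the old cell in $I$ disappears within time $\eps$ and at cost at most $\eps$.
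\end{lem}

\begin{proof}
We first treat the endpoint $x_1$. Let $k=k(x_1)$ and $p=w(x_1-)$. We claim that at least one of the following holds:
\[
\text{(i) } s(p,k)>s(k,a);\qquad
\text{(ii) } p|b|k \text{ is a fan};\qquad
\text{(iii) } p|a|b|k \text{ is a fan}.
\]
These statements are unchanged if an affine function is added to $\Phi$, or if all values are negated and $\Phi(k)$ is replaced by $-\Phi(-k)$. So we may assume $a<k<b$ and $\Phi(a)=\Phi(b)=0>\Phi(k)$. Let $\ell_a$ and $\ell_b$ be the affine functions that agree with $\Phi$ at $a,k$ and at $k,b$, respectively.

Suppose $p<k$. If $\Phi(p)<\ell_a(p)$, then (i) holds. Otherwise $\Phi(p)\ge\ell_a(p)>\ell_b(p)$, which gives $s(p,b)<s(b,k)$, and (ii) holds. Suppose $p\ge k$. If $\Phi(p)>\ell_a(p)$, then $p>k$ and (i) holds. Otherwise $\Phi(p)\le\ell_a(p)<0$, which gives $s(p,a)<0=s(a,b)<s(b,k)$, and (iii) holds. This proves the claim.

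In case (i) we do nothing at $x_1$, and otherwise we insert the indicated fan. The endpoint $x_2$ is treated by reflection in $x$, which replaces $\Phi$ by $-\Phi$ and interchanges $a$ and $b$. We also insert $k|a|b|k$ at points $y_1<\dots<y_n$ inside $I$, chosen as follows.

A short piece of the old cell between two of these points, near $x$, shrinks at approximately the rate $c(x)=s(b,k(x))-s(k(x),a)>0$. By the claim, the two end pieces also have positive limiting rates $c_1$ and $c_2$. For small $\sigma>0$, put $y_1=x_1+c_1\sigma$ and $y_n=x_2-c_2\sigma$. Divide $[y_1,y_n]$ into $\lfloor\sigma^{-1}\int_{y_1}^{y_n}dx/c\rfloor$ parts with equal values of $\int dx/c$. There are $O(1/\sigma)$ pieces, and the length of each equals its initial shrinking rate times $\sigma+O(\sigma^2)$.

During a time $2\sigma$, the speed of a peak that has not collided changes by $O(\sigma)$. Hence, until the first collision, every new cell expands at a rate bounded below independently of $\sigma$. The cells outside $I$ have initial widths independent of $\sigma$. It follows that the first collision is the disappearance of a piece, after a time $\sigma+O(\sigma^2)$. At that moment every new cell has width at least a fixed multiple of $\sigma$, so none can disappear within a further time $O(\sigma^2)$. Each piece therefore keeps its two neighbours until it disappears, and all pieces are gone after a time $\sigma+O(\sigma^2)$.

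During this time, all but $O(1)$ of the peaks lie within $O(\sigma)$ of $I$ and have both values within $O(\sigma)$ of the interval between $a$ and $b$. An allowed value between the two values of such a peak is within $O(\sigma)$ of one of them, so $D=O(\sigma)$ by \eqref{D3}. The integrand of the cost is thus $O(1)$, and the cost is $O(\sigma)$.
\end{proof}

\subsection{Comparison of solutions}

The following estimate compares two weak solutions by means of an auxiliary function $z$. We write $z^y(t,x)=z(t,x+y)$, and superscripts $\pm$ denote one-sided limits in $x$. The proof is given in the Appendix.

\begin{lem}\label{lem:compare}
Let $u,\tilde u$ be weak solutions on $[0,T]$, and let $z\in BV(\Omega)$, with $|w|,|\tilde w|,|z|\le L$. Suppose the following hold for some $\eps\ge0$.

{\rm(i)} $\|z(t)-w(t)\|_1\le\eps$ for almost all $t$, and the measure $z_t+\Phi(u,z)_x-S[w]$ has total variation at most $\eps$ on $\Omega$.

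{\rm(ii)} For almost all sufficiently small $y$,
\begin{equation}\label{sums}
\int_0^T\Big(\sum_{\text{jumps of }\tilde w(t)}D(\tilde w^-,\tilde w^+;z^y)_+
+\sum_{\text{jumps of }z^y(t)}D(z^{y-},z^{y+};\tilde w)_+\Big)dt\le\eps .
\end{equation}
Here $D$ is formed with $\tilde u$ in the first sum, and with either $\tilde u$ or $u^y$ in the second.

Then
\begin{equation}
\sup_t\|\tilde w(t)-w(t)\|_1\le\big(\|\tilde w(0)-w(0)\|_1+4\eps\big)\exp\Big(C\int_0^T\big(1+\TV(z(t))\big)dt\Big).
\end{equation}
\end{lem}

\section{Completeness of multi-peakon solutions}\label{sec:complete}

For $r>0$, let $\Sigma_r$ be the set of points $(u,v)$ with $|u|\le r\le|v|$ such that $g(u,\cdot)$ is constant between $r\,\sgn(v)$ and $v$. The main result can now be stated.

\begin{thm}\label{thm:main}
Let $f$ and $g$ be smooth. For every $R>0$ there is $T_0>0$ with the following property. If $u$ is a weak solution on $[0,T]$ with $|u-u_x|\le R$ and $T\le T_0$, then there are multi-peakon solutions $u_n$ on $[0,T]$ such that
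\begin{equation}\label{conv}
\sup_t\|u_n(t)-u(t)\|_{W^{1,1}}\to0,\quad \sup_{n,t}\|u_n(t)\|_{W^{1,\infty}}<\infty .
\end{equation}
The restriction $T\le T_0$ can be dropped if either

{\rm(a)} $g$ does not depend on $u_x$; or

{\rm(b)} $f$ is bounded below on $\Sigma_r$ for each $r>0$.
\end{thm}

Condition (b) holds for every $g$ if $f$ is bounded below. It holds for every $f$ if none of the functions $g(u,\cdot)$ is constant on a half-line, because then each $\Sigma_r$ is bounded, by compactness in $u$.

The convergence \eqref{conv} implies convergence in $H^1$ and in $L^\infty$, and it allows passage to the limit in \eqref{weak}. This yields a characterization of weak solutions with no condition on the smooth functions $f$ and $g$.

\begin{cor}
A function in the class \eqref{class} is a weak solution if and only if every time has a neighbourhood in $[0,T]$ on which the function is a limit \eqref{conv} of multi-peakon solutions.
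\end{cor}

The rest of this section proves Theorem~\ref{thm:main}. Fix a weak solution with $|w|\le R$ on an arbitrary interval $[0,T]$, a number $L\ge R+2$, and $\eps\in(0,1)$.

\subsection{Simplification near the large jumps}

We first construct the auxiliary function $z$, using the facts about $BV$ functions recalled in the Appendix.

On the jump set of $w$, equation \eqref{balance} gives $n_t+s(w^-,w^+)n_x=0$ for the normal $(n_t,n_x)$. So $n_x\ne0$, and the jump set is covered, up to a set of zero length, by countably many $C^1$ graphs $x=\gamma(t)$. It carries the finite measure $|w^+-w^-|\,dt$. By inner regularity, all but $\eps$ of this measure is carried by finitely many disjoint compact subsets of these graphs. Enlarging them slightly, we obtain finitely many disjoint compact $C^1$ arcs
\[
x=\gamma_i(t),\quad t\in I_i,
\]
off which the time integral of the sum of all jump sizes is at most $\eps$.

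Let $w_i^\pm(t)=w(t,\gamma_i(t)\pm)$. For almost all $t\in I_i$,
\begin{equation}\label{RH}
\dot\gamma_i(w_i^+-w_i^-)=\Phi(w_i^+)-\Phi(w_i^-).
\end{equation}
Choose step functions $a_i,b_i:I_i\to[-R,R]$ with
\begin{equation}\label{steps}
\sum_i\int_{I_i}(1+|\dot\gamma_i|)\big(|a_i-w_i^-|+|b_i-w_i^+|\big)dt\le\eps .
\end{equation}
For small $\rho>0$, the tubes $|x-\gamma_i(t)|\le2\rho$, $t\in I_i$, are disjoint. Define $z=a_i(t)$ in the left half of the $i$th tube, $z=b_i(t)$ in its right half, and $z=w$ outside the tubes. Replacing $w$ by its traces in the half-tubes would not increase its variation, so
\begin{equation}\label{TVz}
\int_0^T\TV(z(t))\,dt\le\int_0^T\TV(w(t))\,dt+2\eps .
\end{equation}

Let $\rho\to0$. Then $\sup_t\|z-w\|_1\to0$, and the outer traces of $w$ on the sides of the tubes converge boundedly to $w_i^\pm$. The measure $z_t+\Phi(u,z)_x-S[w]$ vanishes outside the tubes. Inside the half-tubes, and on the finitely many horizontal segments where $z$ jumps, its variation is $O(\rho)$. On the arcs and on the sides of the tubes, its variation is at most $C\eps+o(1)$, by \eqref{RH} and \eqref{steps}.

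We can therefore fix $\rho$ so that condition (i) of Lemma~\ref{lem:compare} holds with $C\eps$ in place of $\eps$, and so that
\begin{equation}\label{small}
\int_0^T\sum_{\text{jumps off the arcs}}|z^+-z^-|\,dt\le3\eps .
\end{equation}

\subsection{Construction of the multi-peakons}

At points with $t\in I_i$ and $|x-\gamma_i(t)|<\rho$, let $\K(t,x)$ consist of the values not strictly between $a_i(t)$ and $b_i(t)$. Elsewhere let $\K=\Rnum$. Then
\begin{equation}\label{allowed}
z^y(t,x)\in\K(t,x)\quad\text{for }|y|<\rho .
\end{equation}
By \eqref{data}, choose a multi-peakon profile $\tilde u(0)$ such that $\tilde w(0)$ is within $\eps$ of $w(0)$ in $L^1$ and in $L^\infty$. We continue it in short time steps, until time $T$ or until it is halted.

Fix $\eta\in(0,1)$ with $\eta\sum_i|I_i|\le\eps$, and put $\lambda=\Lambda+1+\max_{i,t}|\dot\gamma_i|$. Partition $[0,T]$ into steps of length at most $\tau$, where $2\lambda\tau<\rho$. Include among the partition points the endpoints of each $I_i$ and the discontinuities of $a_i$ and $b_i$. For a step $[t_0,t_1]\subseteq I_i$, define
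\[
Q_i(t)=\{x:\ |x-\gamma_i(t_0)|<\lambda\tau-\Lambda(t-t_0)\},\quad t_0\le t\le t_1 .
\]
This interval contains the $\tau$-neighbourhood of $\gamma_i(t)$, and its closure lies in the $\rho$-neighbourhood. Its ends move inward with speed $\Lambda$. Hence a cell that does not meet $Q_i(t)$ at some time, or that is born outside it, cannot meet it later in the step.

On $Q_i(t)$, consider
\[
e_i(t,x)=D(a_i,b_i;\tilde w(t,x)),
\]
formed with $\tilde u(t,x)$ and the constant values of $a_i,b_i$ in this step. By \eqref{bounds} and \eqref{cell}, $e_i$ varies by at most $C\lambda\tau$ over the part of any one cell that lies in $Q_i$ during the step. We take $\tau$ so small that this is at most $\eta/2$.

Call a cell \emph{bad} for the $i$th arc if $e_i(t_0,\cdot)>\eta$ somewhere in its intersection with $Q_i(t_0)$. Then $e_i\ge\eta/2$ on its intersection with $Q_i(t)$ for the rest of the step. Take the finitely many pairs of an arc and a bad cell one after another. For each, apply Lemma~\ref{lem:remove} at the current time $t$ to the closure of this intersection, unless it is empty. (If a cell meets several $Q_i$, the parts left over from one application keep their status for the others.) All of this can be done within time $\eta(t_1-t_0)$ and at cost at most $\eps(t_1-t_0)/(2T)$. Complete the step by Lemma~\ref{lem:split}, with the same bound on the cost.

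After the removals, every cell meeting $Q_i(t)$ is of one of two kinds. It may have been present at $t_0$ and not bad. Or it was born in $Q_i$ during the step with an allowed value, in which case $e_i=0$ at its birth. In both cases $e_i\le2\eta$ on its intersection with $Q_i(t)$. Summing over the steps, we obtain
\begin{equation}\label{good}
\sum_i\int_{I_i}\sup_{|x-\gamma_i(t)|<\tau}e_i(t,x)_+\,dt\le C\eta\sum_i|I_i|\le C\eps,
\end{equation}
where the integrals stop at the halting time if there is one.

Now let $|y|<\tau$. By \eqref{allowed}, the first sum in \eqref{sums} contributes at most the total cost, which is at most $\eps$. The second sum, formed with $\tilde u$, contributes at most $C\eps$: use \eqref{good} for the jumps on the arcs, and \eqref{D3} and \eqref{small} for the others. By Lemma~\ref{lem:compare} and \eqref{TVz}, $\sup_t\|\tilde w-w\|_1$ is at most $\eps$ times a constant independent of $\eps$.

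Taking a sequence $\eps\to0$, and noting that values with $|k|\ge R$ are always allowed, we arrive at the following result.

\begin{prop}\label{prop:track}
For every $L\ge R+2$ there are multi-peakon solutions $u_n$ on intervals $[0,T_n]\subseteq[0,T]$, with $|w_n|\le L$, such that:

{\rm(i)} either $T_n=T$ or $u_n$ is halted at $T_n$;

{\rm(ii)} $|w_n(0)|\le R+1$, $\|w_n(0)-w(0)\|_\infty\to0$, and $\sup_{t\le T_n}\|w_n-w\|_1\to0$;

{\rm(iii)} every edge of a cell that is created after time $0$, other than by a splitting, starts with a value of $w_n$ in $[-R,R]$;

{\rm(iv)} $\int_0^{T_n}\sum_i\sup_{|k|\ge R}D(p_i,q_i;k)_+\,dt\to0$.
\end{prop}

\subsection{Bounds on the slope}

It remains to choose $L$ so that $u_n$ is not halted for large $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Short times.} Take $L=R+2$. By \eqref{cell} and properties (ii)--(iii), $\|w_n(t)\|_\infty\le R+1+Ct$. So there is no halting if $T\le T_0=1/(2C)$.

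\emph{Case} (a). Take $L=R+2$ again. Here \eqref{balance} is a transport equation
\[
w_t+g(u)w_x=P(u,w)+JB
\]
with a smooth function $P$. The velocity $g(u)$ is Lipschitz, so its flow $Y(t,\zeta)$ is a bi-Lipschitz change of variables. For almost all $\zeta$, the function $\omega=w(t,Y(t,\zeta))$ thus solves $\dot\omega=P(u,\omega)+JB$ with initial value $w(0,\zeta)$. The same holds for each $w_n$ along its own flow.

By (ii), the differences $u_n-u$ and $JB_n-JB$ tend to zero uniformly for $t\le T_n$. Since $u$ and $JB$ are Lipschitz in $x$, Gronwall's inequality shows first that the flows converge uniformly, and then that $\omega_n-\omega\to0$ in $L^\infty$. Hence $|w_n|\le R+o(1)$, and there is no halting for large $n$.

\emph{Case} (b). Put $r=2R+1$. Choose $c>0$ such that $|f|,|g|,|B|\le c$ for $|u|,|v|\le r$, and $f\ge-c$ on $\Sigma_r$. Then fix
\begin{equation}\label{L}
L>(R+2)e^{6cT}.
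\end{equation}
Suppose infinitely many $u_n$ are halted. Passing to a subsequence, we may assume the value reached is $+L$. (The substitution $u\to-u$ replaces $f,g$ by $f(-u,-v),g(-u,-v)$, and so handles $-L$ with the same $c$.)

Starting at time $T_n$, follow backward in time the edge at which $w_n=L$. On reaching the birth of its cell in a splitting, pass to the edge of the neighbouring cell that has the larger value there, and continue. Stop when the value equals $R+2$. By (ii)--(iii), this happens at some time $t_n>0$. We obtain a $\Lambda$-Lipschitz curve $\xi_n$ on $[t_n,T_n]$, carrying a one-sided value $\pi_n(t)\in[R+2,L]$ of $w_n$. In forward time, $\pi_n$ goes from $R+2$ to $L$, has only downward jumps, and satisfies $|\dot\pi_n|\le C$ between them. By \eqref{cell},
\begin{equation}\label{log}
\ln\frac{L}{R+2}\le\int_{t_n}^{T_n}\Big(\frac{(F-G)(u_n,u_n-\pi_n)+JB_n}{\pi_n}-\dot\xi_n\Big)dt,
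\end{equation}
with $u_n$ and $JB_n$ evaluated on the curve.

Pass to a subsequence with $t_n\to t'$ and $T_n\to t''$. The integrand in \eqref{log} is bounded, so $t'<t''$. By the Arzel\`a-Ascoli and Helly theorems and weak compactness, we may assume that on $(t',t'')$
\[
u_n(t,\xi_n(t))\to\bar u(t),\quad \pi_n(t)\to\pi(t),\quad \dot\xi_n\rightharpoonup\ell\ \text{ weak-$*$ in }L^\infty,
\]
where $|\bar u|\le R$ and $\pi\ge R+2$.

Fix $k\in[R+1,L]$. Let $E_n^+$ and $E_n^-$ be the integrals of $(w_n-k)_+$ to the right and to the left of $\xi_n$. The flux of $(w_n-k)_+$ across the curve, on the side where $\pi_n$ is taken, is
\[
\phi_n=(\pi_n-k)_+\big(s(k,\pi_n)-\dot\xi_n\big).
\]
Adding \eqref{balance} to \eqref{entropy} and integrating on each side, we get
\[
\dot E_n^\pm\le\pm\phi_n+C\,\big|\{x:w_n\ge k\}\big|+\tfrac12\sum_iD(p_i,q_i;k)_+ .
\]
Since $w\le R\le k-1$, both $E_n^\pm$ and $|\{w_n\ge k\}|$ are at most $\|w_n-w\|_1$. Properties (ii) and (iv) now show that the integral of $\phi_n$ over any compact subinterval of $(t',t'')$ tends to zero. Hence $(\pi-k)_+(s(k,\pi)-\ell)=0$ almost everywhere, with $s$ formed with $\bar u$.

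Using all rational $k$, we conclude that for almost all $t$ the function $\Phi(\bar u,\cdot)$ is affine on $[R+1,\pi]$ with slope $\ell$. That is,
\[
g(\bar u,v)=\ell\quad\text{for }\ \bar u-\pi\le v\le\bar u-R-1 .
\]
The right endpoint lies in $[-r,0]$. So $|\ell|\le c$, and each $v\in[\bar u-\pi,0]$ satisfies either $|v|\le r$ or $(\bar u,v)\in\Sigma_r$. In both cases $g-f\le2c$ at $(\bar u,v)$, whence
\[
(F-G)(\bar u,\bar u-\pi)=\int_{\bar u-\pi}^0(g-f)(\bar u,v)\,dv\le4c\pi .
\]
Also, $JB_n-JB\to0$ uniformly and $|JB|\le c$. The upper limit of the right side of \eqref{log} is therefore at most $6cT$. This contradicts \eqref{L} and completes the proof.
\end{proof}

\section{The Cauchy problem}\label{sec:cauchy}

\subsection{Existence and selection}

A weak solution is an \emph{entropy solution} if, for almost all $t$, every jump of $w(t)$ satisfies $D(w^-,w^+;k)\le0$ for all $k$. This is Oleinik's chord condition for \eqref{balance}.

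\begin{thm}\label{thm:cauchy}
Let $f$ and $g$ be smooth. Every finite signed measure $m_0$ is the initial momentum of a unique maximal entropy solution, defined for $0\le t<T^*$. If $T^*<\infty$, then $\|u(t)\|_{W^{1,\infty}}\to\infty$ as $t\to T^*$. If $f$ is bounded below, then $T^*=\infty$. Any two entropy solutions on $[0,T]$ satisfy
\begin{equation}\label{stability}
\sup_t\|u(t)-\tilde u(t)\|_{W^{1,1}}\le C'\|u(0)-\tilde u(0)\|_{W^{1,1}},
\end{equation}
where $C'$ depends only on $f$, $g$, $T$ and a bound for $\|m(t)\|$ and $\|\tilde m(t)\|$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:compare} with $z=w$ and $\eps=0$ gives \eqref{stability}, and hence uniqueness.

For existence, put $R=\|w_0\|_\infty$, $L=R+2$ and $\K=\Rnum$. Continue the approximations \eqref{data} by Lemma~\ref{lem:split}, with cost at most $1/n$. For large $n$ we have $\|w_n(t)\|_\infty\le R+1+Ct$, so these solutions exist on an interval $[0,T_0]$ depending only on a bound for $R$. They obey \eqref{mass}. Lemma~\ref{lem:compare}, applied to two of them with $z=w$, shows that $w_n$ is a Cauchy sequence in $C([0,T_0];L^1)$. Its limit gives a weak solution that also obeys \eqref{mass}.

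Since the costs tend to zero, \eqref{entropy} yields in the limit
\[
|w-k|_t+\big(|w-k|\,s(k,w)\big)_x\le C,\quad |k|\le L .
\]
On the jump set, the left side is the measure $D(w^-,w^+;k)\,dt$, which must therefore be non-positive. Taking all rational $k$ gives the entropy condition.

The construction can be restarted from any time, with a life span controlled by $\|w\|_\infty$ at that time. This proves the statement about finite $T^*$. If $f\ge-c$ everywhere, with $c\geq 0$, then $\|w(t)\|_\infty\le\|m(t)\|\le e^{ct}\|m_0\|$, and so $T^*=\infty$.
\end{proof}

Entropy solutions form only part of the class covered by Theorem~\ref{thm:main}. For instance, the single peakon of the mCH equation is not one of them. There $G=u^2v-\frac13v^3$, and the chord from $v=\alpha$ to $v=-\alpha$ crosses the graph of $G$, so that $D$ takes both signs.

\subsection{Uniqueness}

\begin{thm}\label{thm:unique}
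All weak solutions of \eqref{fg} are determined by their initial data if and only if $g$ does not depend on $u_x$. If $g$ depends on $u_x$, then some $2$-peakon profile is the initial value of a continuum of multi-peakon solutions.
\end{thm}

\begin{proof}
If $g_v\equiv0$, then $D\equiv0$. Every weak solution is then an entropy solution, and Theorem~\ref{thm:cauchy} applies.

Otherwise, choose $(u_0,v_0)$ with $g_v(u_0,v_0)\ne0$ and $u_0^2\ne v_0^2$. A $2$-peakon profile with $\beta_1=-1$ and $\beta_2=1$ has
\begin{equation}\label{two}
(u,u_x)|_{x=0}=e^{-1}(\alpha_1+\alpha_2,\ \alpha_2-\alpha_1),
\end{equation}
and we choose the amplitudes to make this equal to $(u_0,v_0)$. Near $k=u_0-v_0$, the function $\Phi(u_0,\cdot)$ is strictly convex or strictly concave. So for each small $\delta>0$, one ordering $a,b$ of the values $k\pm\delta$ has $D(a,b;k)>0$. Insert the fan $k|a|b|k$ at $x=0$ and continue by mergers. The resulting solutions exist on a common time interval, and they are distinct because their new amplitudes differ.
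\end{proof}

\section{Maximality of the $fg$-family}\label{sec:converse}

Consider an equation of any order that has a weak formulation involving only $u$ and $u_x$:
\begin{equation}\label{general}
m_t+\sum_{j=0}^n\partial_x^jA_j(u,u_x)=0,
\end{equation}
where the functions $A_j$ are smooth.

\begin{thm}\label{thm:converse}
Equation \eqref{general} belongs to the $fg$-family if and only if, for all initial amplitudes $\alpha_1,\alpha_2\ne0$ and positions $\beta_1<\beta_2$, it has a distributional solution \eqref{multi} with $N=2$ and $C^1$ parameters on some interval $[0,\tau)$.
\end{thm}

\begin{proof}
One direction follows from \eqref{ode}. For the other, \eqref{product} gives $\partial_xA=XA-A_vm$ for every smooth $A$. Applying this repeatedly, we can write \eqref{general} as
\begin{equation}\label{normal}
m_t+E(u,u_x)+\sum_{j=0}^{n-1}\partial_x^j(h^{(j)}m)=0,\quad E=\sum_jX^jA_j,
\end{equation}
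with smooth functions $h^{(j)}(u,v)$. For a $2$-peakon solution, each term is a distribution in $x$ that depends continuously on $t$, so \eqref{normal} holds at $t=0$. Take $\beta_1=-1$ and $\beta_2=1$.

By \eqref{atoms}, only the term $E$ survives between the peaks. The points \eqref{two} are dense in $\Rnum^2$, and hence $E\equiv0$.

Next, $m_t$ contains no derivatives of Dirac masses of order $j\ge2$. For these $j$, the mean of $h^{(j)}$ at the first peak must vanish. At that peak, $u$ equals $U=\alpha_1+e^{-2}\alpha_2$, and $u_x$ jumps from $U$ to $V=U-2\alpha_1$. Thus $\int_V^Uh^{(j)}(U,v)\,dv=0$ for a dense set of $(U,V)$, and by continuity for all $(U,V)$. Differentiating in $V$ gives $h^{(j)}\equiv0$. Therefore \eqref{normal} is \eqref{fg} with $f=h^{(0)}$ and $g=h^{(1)}$.
\end{proof}

Single peakons would not suffice. Adding the term $u^2-u_x^2$ to the CH equation preserves all of its single peakons but makes $E\ne0$. We also remark that the sufficient conditions in \cite[Theorem 1]{CQZ} state that $E=0$ for the quadratic equations considered there, so they are necessary as well.

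\section{Conclusions}\label{sec:remarks}

For every smooth equation in the $fg$-family, the peakon ODEs \eqref{ode} determine the whole set of weak solutions with measure-valued momentum: within the class \eqref{class}, these are exactly the local-in-time limits of multi-peakon solutions. The result is of most interest when $g$ depends on $u_x$, since uniqueness then fails and cannot be used to identify a limit. The same ODEs also yield a well-posed entropy solution for every finite measure, and no equation \eqref{general} outside the family admits arbitrary $2$-peakons.

The following questions are not settled here:
\newline
$\bullet$ whether the restriction $T\le T_0$ can be removed when (a) and (b) both fail, as they do for the generalized CH equation in Table~\ref{table};
\newline
$\bullet$ whether the approximations can be chosen with $\sum_i|\alpha_i|$ bounded, which the laminates in Lemma~\ref{lem:remove} do not provide;
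\newline
$\bullet$ whether completeness extends to Lipschitz solutions of \eqref{weak} whose momentum is not a measure.

\appendix
\section{Tools from $BV$ calculus}

We use three standard facts about a bounded, possibly vector-valued, function $Z\in BV(\Omega)$; see \cite[Theorems 3.77, 3.78, 3.96, 3.108]{AFP}. Length measure is denoted by $\mathcal H^1$.

First, the jump set of $Z$ is covered, up to an $\mathcal H^1$-null set, by countably many $C^1$ curves. It has a unit normal $n=(n_t,n_x)$, which we orient so that $n_x\ge0$, and traces $Z^\pm$. Off this set, $Z$ has an approximate limit $\mathcal H^1$-almost everywhere. The gradient of $Z$ is the sum of a jump part $(Z^+-Z^-)\otimes n\,d\mathcal H^1$ and a diffuse part $\nabla^dZ$, which vanishes on sets of $\sigma$-finite length.

Second, $\nabla^d\Psi(Z)=\Psi'(Z)\nabla^dZ$ for every $C^1$ function $\Psi$, where $Z$ is represented by its approximate limit.

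Third, for almost all $t$, the jumps of $Z(t,\cdot)$ are the points of the jump set at time $t$. Its one-sided limits there are $Z^\pm$, and elsewhere they equal the approximate limit. Integration over the jump set against $n_x\,d\mathcal H^1$ amounts to summing over these jumps and integrating in $t$.

\subsection{Proof of Lemma~\ref{lem:compare}}

For almost all $t$, the functions $\tilde w(t)$ and $z(t)$ have countably many jumps. By Fubini's theorem, for almost all $y$, the functions $\tilde w(t)$ and $z^y(t)$ have no common jump for almost all $t$. Fix such a $y$ for which \eqref{sums} holds. Since $n_x>0$ on the jump set of the weak solution $\tilde w$, the two jump sets meet in an $\mathcal H^1$-null set.

Put $\zeta=\tilde w-z^y$ and $h=\Phi(\tilde u,\tilde w)-\Phi(\tilde u,z^y)$. These are $BV$ functions with $|h|\le\Lambda|\zeta|$. The measure $\mu=\zeta_t+h_x$ is given by
\[
\mu=S[\tilde w]-S[w^y]-\big(z_t+\Phi(u,z)_x-S[w]\big)^y-\big(\Phi(\tilde u,z^y)-\Phi(u^y,z^y)\big)_x .
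\]
The function in the last bracket is $\tilde u-u^y$ times a smooth function of $(\tilde u,u^y,z^y)$. Its variation in $x$ is thus at most $C\|\tilde u-u^y\|_{W^{1,1}}+C\|\tilde u-u^y\|_\infty\TV(z)$. Using \eqref{bounds} and hypothesis (i), we obtain
\begin{equation}\label{mu}
|\mu|\big((0,t)\times\Rnum\big)\le\eps+C\int_0^t\big(1+\TV(z)\big)\|\tilde w-w^y\|_1\,dt' .
\end{equation}

We next estimate $|\zeta|_t+(\sgn(\zeta)h)_x$. Let $\chi(\zeta)=\sqrt{\zeta^2+\delta^2}-\delta$. By the chain rule, the diffuse part of $\chi(\zeta)_t+(\chi'(\zeta)h)_x$ is
\[
\chi'(\zeta)\mu^d+\chi''(\zeta)h\,\partial_x^d\zeta .
\]
The first term is at most $|\mu^d|$. The second tends to zero in total variation as $\delta\to0$, because $|\zeta|\chi''(\zeta)$ is at most $1$ and tends to zero pointwise.

The jump part has density at most $C(|\zeta^+-\zeta^-|+|h^+-h^-|)$ in absolute value, uniformly in $\delta$. If $\zeta^\pm$ have opposite signs or one of them vanishes, this follows from $|h|\le\Lambda|\zeta|$. If they have the same sign, with $|\zeta^-|\le|\zeta^+|$ say, it follows from $|h^-||\chi'(\zeta^+)-\chi'(\zeta^-)|\le\Lambda|\zeta^+-\zeta^-|$. So dominated convergence applies.

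At $\mathcal H^1$-almost every jump point, one of $\tilde w,z^y$ jumps from $p$ to $q$ and the other has an approximate limit $k$. The limiting density is
\begin{multline*}
|q-k|\big(n_t+s(k,q)n_x\big)-|p-k|\big(n_t+s(p,k)n_x\big)\\
=\big(|q-k|-|p-k|\big)\big(n_t+s(p,q)n_x\big)+D(p,q;k)\,n_x ,
\end{multline*}
with $s$ and $D$ formed with $\tilde u$. The first term on the right is at most $|q-p|\,|n_t+s(p,q)n_x|$, which is the density of $|\mu|$ there. Altogether,
\begin{equation}\label{kato}
|\zeta|_t+(\sgn(\zeta)h)_x\le|\mu|+D_+\,n_x\,d\mathcal H^1,
\end{equation}
where the last measure is carried by the two jump sets. By \eqref{D3}, forming $D$ with $u^y$ at the jumps of $z^y$ changes the sum over these jumps by at most $C\,\TV(z)\|\tilde w-w^y\|_1$.

Since $\zeta$ and $h$ are integrable, we can integrate \eqref{kato} over $(t_0,t)\times\Rnum$ for almost all $t_0<t$. We use \eqref{sums}, \eqref{mu} and $\|z-w\|_1\le\eps$, and let $t_0\to0$. This gives
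\[
\|\tilde w(t)-w^y(t)\|_1\le\|\tilde w(0)-w^y(0)\|_1+4\eps+C\int_0^t\big(1+\TV(z)\big)\|\tilde w-w^y\|_1\,dt',
\]
which extends to all $t$ by continuity. Applying Gronwall's inequality and then letting $y\to0$ proves the lemma.

\end{document}
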